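\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Ancient ovals for Andrews' flow with degenerate speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let convex hypersurfaces of $\RR^{n+1}$ move by a symmetric increasing function $f$ of the principal curvatures, homogeneous of degree one. We study ancient solutions with $O_{J+1}\times O_{n-J}$ symmetry which become infinitely elongated in the last $n-J$ directions as $t\to-\infty$. Earlier constructions need $f$ to be positive on part of the boundary of the positive cone. We prove that for $J=n-1$ such a solution exists for every $f$, and that it exists for every $J$ if $f$ is convex, or concave and inverse-concave. Both statements follow from an existence theorem with an integral condition on $f$. For each $J\le n-2$ we give a family of concave speeds for which the solution exists precisely when this condition holds. In particular it need not exist.

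\smallskip
\noindent\textbf{Keywords}. Fully nonlinear curvature flow, ancient solutions, degenerate speeds

\smallskip
\noindent\textbf{MSC (2020)}. 53E10, 35K55, 35K65
\end{abstract}

\maketitle

\section{Introduction}

Ancient ovals are among the basic examples in the singularity analysis of geometric flows. For mean curvature flow they were constructed by White \cite{Wh03}, Wang \cite{Wa11}, and Haslhofer and Hershkovits \cite{HH16}; see \cite{BLT17} for collapsed examples and \cite{DH21}, \cite{CDZ26} for classification results. In this article we ask which fully nonlinear flows have such solutions.

Let $n\ge2$ and $\Gamma^n_+=(0,\infty)^n$. A \emph{speed} is a smooth, positive, symmetric function $f$ on $\Gamma_+^n$ which is homogeneous of degree one and has $\partial f/\partial\lambda_i>0$. Following Andrews \cite{An94}, we move closed strictly convex hypersurfaces $\Sigma_t=X(S^n,t)\subset\RR^{n+1}$ by
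\begin{equation}\label{flow}
\partial_tX=-f(\lambda_1,\dots,\lambda_n)\,\nu ,
\end{equation}
where $\lambda_i>0$ are the principal curvatures and $\nu$ is the outer normal. The speed is \emph{inverse-concave} if $f_*(x)=1/f(x_1^{-1},\dots,x_n^{-1})$ is concave, or equivalently if $1/f_*$ is convex.

Fix $J\in\{0,\dots,n-1\}$, put $q=n-J$, and write points as $(y,z)\in\RR^{J+1}\times\RR^q$. We call a hypersurface \emph{symmetric} if it is smooth, closed, strictly convex and $O_{J+1}\times O_q$-invariant. Its two radii are $\ell=\max|y|$ and $R=\max|z|$. A \emph{$J$-oval} is a symmetric solution $\Sigma_t$, $t\in(-\infty,0)$, of \eqref{flow} with $R(t)/\ell(t)\to\infty$ as $t\to-\infty$. Writing $x^{[k]}$ for $k$ copies of $x$, we set
\begin{gather*}
\chi(x)=f(1^{[J]},x^{[q]}),\quad \phi(x)=f(x^{[J+1]},1^{[q-1]}),\quad \psi(x)=\sup_{\lambda>0}f(\lambda^{[J]},x,1^{[q-1]}),\\
c_J=\inf\chi\in[0,\infty),\qquad \Lambda_J=\sup\phi=\sup\psi\in(0,\infty].
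\end{gather*}
Thus $c_J$ is the speed of the cylinder $S^J\times\RR^q$. Since $\phi(x)\ge c_Jx$, the condition $c_J>0$ implies $\Lambda_J=\infty$.

Lu and Zhou \cite{LZ18} construct $J$-ovals, $1\le J\le n-1$, under two hypotheses. The first is $c_J>0$. The second is that $n=2$, or $f$ is convex, or $f$ is concave and vanishes on $\partial\Gamma^n_+$, or $f$ is concave and inverse-concave. For $J=n-1$, Risa and Sinestrari \cite{RS22} removed the second hypothesis and allowed higher degrees of homogeneity, but their speeds must be smooth, positive and strictly increasing on an open cone containing $(0,1,\dots,1)$. For $J=0$, Langford and Rengaswami \cite{LR23} treated inverse-concave speeds with $f(1,0,\dots,0)>0$ and a $C^2$ condition at that point. We replace these hypotheses by the following two.

\smallskip
\noindent\textbf{Assumption H}. Both of the following hold.
\begin{enumerate}
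\item[(H1)] $f$ is concave, or $f(x,1,\dots,1)\to\infty$ as $x\to\infty$.
\item[(H2)] $f$ is inverse-concave, or $f(x,1,\dots,1)\to0$ as $x\to0$.
\end{enumerate}

\noindent\textbf{Assumption $I_J$}. Either $\Lambda_J=\infty$, or $\int_1^\infty(\Lambda_J-\psi(x))\,dx=\infty$.

\begin{theorem}\label{main}
Let $0\le J\le n-1$ and let $f$ be a speed satisfying Assumption $I_J$. If $1\le J\le n-2$, let $f$ also satisfy Assumption H. Then \eqref{flow} has a $J$-oval which shrinks to a round point as $t\to0^-$.
\end{theorem}

This contains the existence theorem of \cite{LZ18}. It also gives the following.

\begin{corollary}\label{cor}
There is a $J$-oval shrinking to a round point
\begin{enumerate}
\item[(i)] for $J=n-1$ and every speed;
\item[(ii)] for every $J$, if $f$ is convex, or concave and inverse-concave;
\item[(iii)] for every $J$, if $x\mapsto f(x,1,\dots,1)$ maps $(0,\infty)$ onto itself.
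\end{enumerate}
\end{corollary}

For example, let $\sigma_k$ be the elementary symmetric polynomials. The speeds $(\sigma_k/\sigma_l)^{1/(k-l)}$, $0\le l<k\le n$, are concave and inverse-concave \cite{An07}, so they have $J$-ovals for all $J$. For these speeds $c_J>0$ holds only when $J\ge k$. It holds for no $J$ in the case of the harmonic mean curvature or the $n$-th root of the Gauss curvature.

\begin{proposition}\label{back}
The solution constructed for Theorem \ref{main} satisfies $\ell^2/2|t|\to c_J$ and $R^2/2|t|\to\Lambda_J$ as $t\to-\infty$. The convex bodies bounded by $\Sigma_t/\sqrt{2|t|}$ converge locally in the Hausdorff sense to
\begin{enumerate}
\item[(i)] the solid cylinder $\bar B^{J+1}(\sqrt{c_J})\times\RR^q$, if $c_J>0$;
\item[(ii)] the plane $\{0\}\times\RR^q$, if $c_J=0$ and $\Lambda_J=\infty$;
\item[(iii)] the disc $\{0\}\times\bar B^q(\sqrt{\Lambda_J})$, if $\Lambda_J<\infty$.
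\end{enumerate}
\end{proposition}

One might hope that Corollary \ref{cor}(i) holds for all $J$. It fails for every other $J$, even for speeds in the class of \cite{An94}.

\begin{theorem}\label{non}
Let $0\le J\le n-2$, $L=2^{10}n^2$ and $\beta>0$. The speed
\[
f_\beta=\Big[\Big(\frac{\sigma_{J+1}}{\sigma_J}\Big)^{-\beta}+\sum_{i=1}^n(L\lambda_i)^{-\beta}\Big]^{-1/\beta}
\]
is concave and vanishes on $\partial\Gamma^n_+$. It satisfies Assumption $I_J$ if and only if $\beta\le1$, and its flow has a $J$-oval if and only if $\beta\le1$.
\end{theorem}

As in \cite{Wh03}, \cite{HH16} and \cite{LZ18}, we obtain the oval as a limit of increasingly eccentric solutions. As in \cite{DH21}, these start from ellipsoids. The difficulty is to keep the limit smooth and strictly convex, since for degenerate speeds flat sides, cylindrical pieces and ridges can persist under the flow \cite{AMZ13}. Our main estimate, Proposition \ref{key}, implies that along solutions starting from ellipsoids the ratios of the principal curvatures are controlled by $R/\ell$ alone.

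\begin{remark}
We do not know whether Assumption H can be omitted when $1\le J\le n-2$. Theorem \ref{non} shows that Assumption $I_J$ gives the exact threshold within one family; we do not claim that it is necessary for each individual speed.
\end{remark}

\section{Maximum principles for symmetric solutions}

\subsection{The equations}\label{eqs}
On a symmetric hypersurface let $Y=|y|$ and $Z=|z|$. Let $(\cos\theta,\sin\theta)$, $0\le\theta\le\pi/2$, be the normal of the profile curve in the $(Y,Z)$-plane. The support function $h$ is a smooth function of $s=\sin^2\theta\in[0,1]$. We call $s=0$ the \emph{waist} and $s=1$ the \emph{tip}. The principal radii are $r=h_{\theta\theta}+h$, $a=Y/\cos\theta$ and $b=Z/\sin\theta$, with multiplicities $1$, $J$ and $q-1$. The functions $a$ and $b$ are smooth and positive even when their multiplicity is zero. We have
\begin{equation}\label{radii}
a=h-2sh_s,\quad b=h+2(1-s)h_s,\quad r=a-2(1-s)a_s=b+2sb_s .
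\end{equation}
So $h=a=\ell$ and $r=b$ at the waist, while $h=b=R$ and $r=a$ at the tip. Put
\[
U=Y^2=(1-s)a^2,\qquad V=Z^2=sb^2,\qquad \eps=a/b,\qquad m=b/a .
\]
Then $U_s=-ar$ and $V_s=br$, so $U$ and $V$ are also smooth coordinates on the profile. From \eqref{radii} we get
\begin{gather}
h=(1-s)a+sb,\qquad U_V=-\eps,\qquad ha=U+\eps V,\qquad \frac s{1-s}=\frac{\eps^2V}U,\label{UV}\\
\frac ar=(1-s)(\eps+2V\eps_V)+s,\qquad \frac br=s(m+2Um_U)+1-s,\label{curv}
\end{gather}
and, with $w=h^2$,
\begin{equation}\label{w}
ha=w-sw_s,\quad hb=w+(1-s)w_s,\quad hr=\frac{(ha)(hb)}w+2s(1-s)w_{ss}.
\end{equation}

The speed is $F=G(r,a,b):=f((1/a)^{[J]},1/r,(1/b)^{[q-1]})$, where $G_r<0$ and $G_a,G_b\le0$. Define
\begin{gather*}
P=aF=f(1^{[J]},a/r,\eps^{[q-1]}),\qquad Q=bF=f(m^{[J]},b/r,1^{[q-1]}),\\
\Theta=F/h=G(hr,ha,hb).
\end{gather*}
Note that $P>c_J$ and $Q<\Lambda_J$. Up to reparametrization, \eqref{flow} is equivalent to each of
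\begin{equation}\label{evol}
h_t=-F\ \ (s\text{ fixed}),\qquad U_t=-2P\ \ (V\text{ fixed}),\qquad V_t=-2Q\ \ (U\text{ fixed}).
\end{equation}
We write $m(0,t)$ and $m(1,t)$ for the values of $m$ at the waist and the tip, and likewise for $\eps$. Then
\begin{equation}\label{lR}
(\ell^2)'=-2\chi(\eps(0,t)),\qquad (R^2)'=-2\phi(m(1,t)).
\end{equation}
Near the tip we also use $\xi=\cot\theta$ and $\hat h=h/\sqrt s$. The value $\hat h(\xi)$ is the maximum of $Z+\xi Y$ over the profile, and
\begin{equation}\label{hat}
\hat h=Z+\xi Y,\qquad \hat h_\xi=Y,\qquad \frac rb=\frac{(1+\xi^2)\hat h_{\xi\xi}}Z,\qquad \hat h_t=-\frac QZ .
\end{equation}

We differentiate extrema in time by Hamilton's trick. The letter $\mathcal D$ stands for any operator $D_2\partial_s^2+D_1\partial_s+D_0$ with bounded coefficients such that $D_2\ge0$, $D_2=0$ at $s=0,1$, and $D_1(0,t)\ge0\ge D_1(1,t)$. At a maximum point of $v$ on $[0,1]$, endpoints included, we have $\mathcal Dv\le C|v|$. Hence the inequality $v_t\le\mathcal Dv$ preserves $v<0$. To preserve $v\le0$, it suffices to have this inequality where $v>0$.

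\subsection{Solutions starting from ellipsoids}
From here to the end of \S\ref{secback} we assume the hypotheses of Theorem \ref{main}, and we rescale time so that $f(1,\dots,1)=1$. An \emph{ellipsoidal solution} is the maximal smooth strictly convex solution starting from an ellipsoid $m_0U+V=\text{const}$ with $m_0>1$. It exists for a short time by parabolicity and is symmetric by uniqueness. Initially $m\equiv m_0$ and $R/\ell=\sqrt{m_0}$.

\begin{lemma}\label{mono}
Every ellipsoidal solution has the following properties.
\begin{enumerate}
\item[(i)] $h_s>0$ and $\Theta_s>0$. Consequently $a<b$ and $F_s>0$, and both $m(s,t)$ and $R/\ell$ decrease in $t$.
\item[(ii)] If $f$ is concave or $J\in\{0,n-1\}$, then $a\le r$, that is, $a_s\le0$.
\item[(iii)] If $f$ is inverse-concave or $J\in\{0,n-1\}$, then $r\le b$, that is, $b_s\le0$.
\end{enumerate}
\end{lemma}

For (ii) with $J=n-1$ compare \cite{RS22}, and for (iii) with $J=0$ compare \cite{BLT17}, \cite{LR23}. The use of $h+2tF$ below goes back to Smoczyk \cite{Sm98}.

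\begin{proof}
On the ellipsoid $w$ is linear and increasing in $s$. By \eqref{w}, $ha$ and $hb$ are constant and $(hr)_s<0$. So all the inequalities hold initially.

(i) By \eqref{radii}, $v=-h_s$ satisfies $v_t=G_rr_s+G_aa_s+G_bb_s=\mathcal Dv$. The linearization of $h_t=-F$ is also of the form $v_t=\mathcal Dv$, with
\[
D_2=-4s(1-s)G_r,\qquad D_1=-2(1-2s)G_r+2sG_a-2(1-s)G_b .
\]
It is solved by $F$ and, by homogeneity, by $h+2tF$. Their quotient $\Psi=1/\Theta+2t$ therefore satisfies $\Psi_t=D_2\Psi_{ss}+(D_1+2D_2F_s/F)\Psi_s$. Differentiating gives $(\Psi_s)_t=\mathcal D\Psi_s$. This proves $h_s>0$ and $\Theta_s>0$. Finally $(h_s/h)_t=-\Theta_s<0$, and $m$ is an increasing function of $h_s/h$.

(ii), (iii). We have $(a_s)_t=F_s+2sF_{ss}$ and $(b_s)_t=F_s-2(1-s)F_{ss}$. Using $r_s=3a_s-2(1-s)a_{ss}=3b_s+2sb_{ss}$, we find
\begin{align*}
(a_s)_t&=\mathcal Da_s+b_s\big((r-b)G_{bb}-2G_b\big),\\
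(b_s)_t&=\mathcal Db_s-2G_aa_s-2(1-s)G_{aa}a_s^2 .
\end{align*}
Where $a_s>0$ we have $s>0$ and $r\le a<b$, so $b_s<0$. If $f$ is concave or $J=n-1$, then $G_{bb}\le-2G_b/b$, and so $(r-b)G_{bb}-2G_b\ge-2rG_b/b\ge0$. Hence $a_s\le0$ is preserved in these cases. Where $b_s>0$ we have $s<1$ and $r\ge b>a$, so $a_s<0$. If $f$ is inverse-concave or $J=0$, then $G_{aa}\ge0$, and $b_s\le0$ is preserved.

It remains to prove (iii) for $J=n-1$ and (ii) for $J=0$. Let $J=n-1$ and put $x=r/a-1=-2(1-s)(\log a)_s\ge0$. Now $P$ is a function of $x$ alone, with $P_x<0$. From $a^2(\log a)_t=-P+2sP_s+\frac s{1-s}Px$ we obtain
\[
x_t=\frac{-4s(1-s)P_{ss}-2(1-s+2sx)P_s-2s(Px)_s}{a^2}-\frac{2s}U\,Px(1+x).
\]
Since $s/U$ increases in $s$, differentiation gives $(x_s)_t\le\mathcal Dx_s$ away from $s=1$. At $s=1$ we have $x_s=2a_s/a$ and $0<F_s=(2P_x-P)a_s/a^2$, so $x_s<0$ near $s=1$. Initially $1+x=hb/w$, so $x_s<0$. The maximum principle on $[0,1-\delta]$ now gives $x_s<0$ at all times. Thus $r=a(1+x)$ decreases in $s$. Since $b\sin\theta=\int_0^\theta r\cos\theta'\,d\theta'$, we get $r\le b$.

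For $J=0$, exchange $(s,a,U,P)$ with $(1-s,b,V,Q)$. Then $x=r/b-1\in(-1,0]$ satisfies the same equation. In the differentiated equation the inhomogeneous term, the initial values and the boundary values all have the opposite sign. So $r/b$, and hence $r$, decreases in the original variable $s$. Since $a\cos\theta=\int_\theta^{\pi/2}r\sin\theta'\,d\theta'$, we get $a\le r$.
\end{proof}

Combining the lemma with Assumption H, we have for every $J$:
\begin{equation}\label{alt}
\begin{aligned}
&a\le r\ \text{ everywhere,}\quad\text{or}\quad \lim_{x\to\infty}f(x,1,\dots,1)=\infty;\\
&r\le b\ \text{ everywhere,}\quad\text{or}\quad \lim_{x\to0}f(x,1,\dots,1)=0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{pinch}
If $m(0,t)$, $m(1,t)$ and $R/\ell$ are at most $M$ on a time slice of an ellipsoidal solution, then $r,a,b\in[\ell/C,C\ell]$ on that slice, where $C=C(f,M)$.
\end{lemma}

\begin{proof}
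Scale so that $\ell=1$. Then $a\le M$ and $b\ge1$. Since $F_s>0$, we have $1/M\le F\le M$. From $(1-s)a+sb=h\ge1$ and $sb^2\le M^2$ we see that at each point $a\ge1/2$ or $b\le2M^2$.

If $a\le r$ everywhere, then $a\ge a(1)\ge1/M$. Otherwise, at a minimum point of $a$ with $a<1/2$ we have $r=a$ and $b\le2M^2$. There $M\ge f(1/a,(1/2M^2)^{[n-1]})$, and \eqref{alt} bounds $a$ from below. If $r\le b$ everywhere, then $b\le b(0)\le M$. Otherwise, at a maximum point of $b$ with $b>2M^2$ we have $r=b$ and $a\ge1/2$. There $1/M\le f(1/b,2^{[n-1]})$, and \eqref{alt} bounds $b$ from above. Now $a$, $b$ and $F$ are bounded on both sides, so \eqref{alt} also bounds $r$ on both sides.
\end{proof}

\section{Compactness theorem for symmetric solutions}

The following estimate needs no concavity. For axially symmetric flows compare \cite{MMW15}.

\begin{theorem}\label{reg}
Let a symmetric solution satisfy $r,a,b\in[1/C_0,C_0]$ for $t\in[t_1,t_2)$. Then for $\delta>0$ each derivative of $h$ on $S^n\times[t_1+\delta,t_2)$ is bounded in terms of its order, $f$, $C_0$ and $\delta$. In particular a sequence of such solutions subconverges smoothly on $(t_1,t_2)$ to a symmetric solution.
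\end{theorem}

\begin{proof}
The equation $h_t=-F$ on $(S^n,\bar g)$ is uniformly parabolic along the solution, and $F$ solves its linearization. By the Krylov--Safonov estimate \cite{Kr87}, $F$ is bounded in $C^\alpha$ for some $\alpha\in(0,1)$, away from the initial time.

Fix a time and consider $\theta\le\pi/3$. The range $\theta\ge\pi/6$ is treated in the same way with $a$ and $b$ exchanged. The derivative $a_\theta=(a-r)\tan\theta$ is bounded. Define $\bar r$, lying between $r$ and $b$, by $G(\bar r,a,\bar r)=F$. Then $\bar r$ is bounded in $C^\alpha$. By the mean value theorem $r-b=\vartheta(\bar r-b)$ with $1\le\vartheta\le C$. Hence
\[
b_\theta=\vartheta(\bar r-b)\cot\theta,\qquad b(0)=\bar r(0).
\]
Since $b$ always moves towards $\bar r$, we get $|b(\theta)-b(0)|\le\max_{[0,\theta]}|\bar r-\bar r(0)|\le C\theta^\alpha$. Therefore $|r-b|\le C\theta^\alpha$ and $|b_\theta|\le C\theta^{\alpha-1}$. So $b$ is bounded in $C^\alpha$, and then so is $r$, because $G(r,a,b)=F$.

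Let $\bar g_1$ be the part of $\bar g$ tangent to the $O_{J+1}$-orbits; it is smooth in this range. Then
\[
\bar\nabla^2h+h\bar g=a\bar g_1+b(\bar g-\bar g_1)+(r-b)\,d\theta^2 .
\]
This tensor is bounded in $C^\alpha$, because $|\bar\nabla d\theta|\le C/\theta$ and $|r-b|\le C\theta^\alpha$. Interpolation with $|h_t|\le C$ makes $\bar\nabla^2h$ H\"older continuous in time as well. Schauder theory gives the higher estimates.
\end{proof}

\begin{lemma}\label{round}
Let $\Sigma_t$, $t_1<t<0$, be a symmetric solution with $h_s\ge0$ and $\Theta_s\ge0$ which shrinks to the origin at $t=0$. Then
\begin{equation}\label{size}
\ell^2\le2|t|\le R^2 .
\end{equation}
If $r/\ell$, $a/\ell$ and $b/\ell$ stay in a compact subset of $(0,\infty)$ as $t\to0$, then $\Sigma_t/\sqrt{2|t|}$ converges smoothly to the unit sphere as $t\to0$. If $t_1=-\infty$, the same statement holds with $t\to-\infty$ in place of $t\to0$.
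\end{lemma}

\begin{proof}
Since $m\ge1$, \eqref{size} follows from \eqref{lR}. By Theorem \ref{reg} the parabolic rescalings subconverge smoothly. The function $h_s/h$ is monotone in $t$, so on every limit it is independent of $t$. Thus $\Theta_s=0$ on the limit. It suffices to show that $m\equiv1$ there.

If not, then $w_s>0$ at a maximum point of $m$. By \eqref{w}, $m_s$ is a positive multiple of $w_{ss}$. So at this point, whether or not it is an endpoint, the three numbers
\[
(ha)_s=-sw_{ss},\qquad (hb)_s=(1-s)w_{ss},\qquad (s(1-s)w_{ss})_s
\]
are nonpositive. Then $(hr)_s<0$ by \eqref{w}, and so $\Theta_s>0$. This is a contradiction.
\end{proof}

An ellipsoidal solution has $m\le m_0$, $R/\ell\le\sqrt{m_0}$ and $(R^2)'\le-2$. By Lemma \ref{pinch} and Theorem \ref{reg} it exists until it shrinks to the origin, which happens in finite time. By Lemma \ref{round}, $R/\ell$ decreases from $\sqrt{m_0}$ to $1$.

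\section{Construction of ancient ovals}

Most of this section is devoted to the following estimate.

\begin{proposition}\label{key}
For each $K\ge1$ there is $M=M(f,K)$ such that $m(0,t)\le M$ and $m(1,t)\le M$ on every time slice of an ellipsoidal solution with $R/\ell\le K$.
\end{proposition}

\subsection{The approximating solutions}
Consider a sequence of ellipsoidal solutions $\Sigma^j_t$, $t\in[\tau_j,0)$, such that
\begin{equation}\label{seq}
m_0^j\to\infty,\qquad \Sigma^j_t\text{ shrinks to the origin at }t=0,\qquad R(-1)\le K\ell(-1).
\end{equation}
We usually omit the index $j$. If Proposition \ref{key} failed, then, since $m\le m_0$, shifting time and rescaling would give such a sequence with $m(1,-1)\to\infty$ or $m(0,-1)\to\infty$. Claims 2--4 below exclude this. The first claim follows the argument of \cite{HH16}.

\smallskip
\noindent\textbf{Claim 1}. We have $\tau_j\to-\infty$. On each interval $[t_1,-1]$, $\ell$ and $R$ have positive upper and lower bounds independent of $j$.

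\begin{proof}
By \eqref{size}, $R(-1)\le\sqrt2K$, and $\ell\ge1/K$ for $t\le-1$. At such a time the enclosed body contains the ball of radius $1/K$ about the origin and a point $(0,z)$ with $|z|=R$. By convexity it contains the ball of radius $1/(2K)$ about $(0,z/2)$. Comparison with shrinking spheres shows that $R$ needs time at least $1/(8K^2)$ to halve. Hence $R(t)\le 2\sqrt2K\cdot2^{8K^2|t|}$. Since $R(\tau_j)\ge\sqrt{m_0}/K\to\infty$, the claim follows.
\end{proof}

\subsection{The estimate at the tip}
Assumption $I_J$ is used only here. It has the form of the classical criterion for infinite speed of propagation in nonlinear diffusion \cite{Pe74}, and as in that theory we use a travelling wave.

\smallskip
\noindent\textbf{Claim 2}. The sequence $m(1,-1)$ is bounded.

\begin{proof}
Suppose that $m(1,-1)\to\infty$ along a subsequence. By Lemma \ref{mono}(i), $\phi(m(1,t))\to\Lambda_J$ uniformly on $[-2,-1]$. If $\Lambda_J=\infty$, this contradicts \eqref{lR} and Claim 1. So let $\Lambda_J<\infty$.

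The function $\Phi_0(\rho)=\Lambda_J-\psi(1/\rho)$ is nondecreasing and tends to $0$ as $\rho\to0$. By Assumption $I_J$ it is positive and $\int_0^1\Phi_0(\rho)\rho^{-2}d\rho=\infty$. Its average $\Phi(\rho)=\rho^{-1}\int_0^\rho\Phi_0$ is continuous and strictly increasing, and $\frac12\Phi_0(\rho/2)\le\Phi(\rho)\le\Phi_0(\rho)$. By Fubini's theorem,
\begin{equation}\label{osgood}
\int_0^{\Phi(1)}\frac{dx}{\Phi^{-1}(x)}=\int_0^1\frac{d\Phi(\rho)}\rho\ge\int_0^1\frac{\Phi(\rho)}{\rho^2}\,d\rho=\infty .
\end{equation}

Let $u=\hat h-R(t)$ for $t\in[-2,-1]$. Then $u\ge0$, and $u=u_\xi=0$ at $\xi=0$. Since $u\ge\xi\ell-R$, there is $\xi_1$ independent of $j$ with $u(\xi_1,t)\ge1$. By \eqref{lR} and \eqref{hat},
\[
u_t=\frac{\phi(m(1,t))-Q}R-\frac{Q(R-Z)}{RZ},\qquad 0\le R-Z\le\xi u_\xi,\qquad \frac rb\ge\frac{u_{\xi\xi}}R .
\]
Also $Q\le\psi(b/r)\le\Lambda_J-\Phi(r/b)$. At points with $\xi\le\xi_1$ and $u_\xi\le1/(2\xi_1)$ we have $Z\ge1/2$, and hence
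\begin{equation}\label{ut}
u_t\ge C^{-1}\Phi(u_{\xi\xi}/C)-Cu_\xi-o(1).
\end{equation}
Here $C$ is independent of $j$, and $o(1)\to0$ uniformly as $j\to\infty$.

Solve $C^{-1}\Phi(\omega''/C)=(C+3\xi_1)\omega'$ backwards from a small positive value of $\omega'(3\xi_1)$. By \eqref{osgood}, $\omega'$ stays positive. We obtain $\omega\in C^2[0,3\xi_1]$, independent of $j$, with $0<\omega'<1/(2\xi_1)$ and $\omega(\xi_1)=0$. On $[0,\xi_1]\times[-2,-1]$ consider
\[
u(\xi,t)-\omega\big(\xi+2\xi_1(t+2)\big).
\]
This function is nonnegative for $t=-2$ and for $\xi=\xi_1$, and it is negative at $(0,-1)$. Its $\xi$-derivative is negative for $\xi=0$. So it has a negative minimum at a point with $0<\xi<\xi_1$ and $t>-2$. There \eqref{ut} gives $2\xi_1\omega'\ge u_t\ge3\xi_1\omega'-o(1)$, which is false for large $j$.
\end{proof}

\subsection{The estimate at the waist when $c_J=0$}\mbox{}

\smallskip
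\noindent\textbf{Claim 3}. If $c_J=0$, the sequence $m(0,-1)$ is bounded.

\begin{proof}
Suppose not. By Lemma \ref{mono}(i), \eqref{lR} and Claim 1, along a subsequence $\ell^2$ converges locally uniformly on $(-\infty,-1]$ to a constant $2U_0>0$. Let $V_j(t)$ be the value of $V$ where $U=U_0$. We first show that
\begin{equation}\label{flat}
\liminf_{j\to\infty}V_j(t_1)\ge2\Lambda_J(|t_1|-1)\qquad\text{for every }t_1<-1 .
\end{equation}
Otherwise there are an integer $N\ge3$ and $t_2\in(t_1,-1)$ such that $V_j(t_1)\le2\phi(N)(t_2-t_1)$ along a subsequence. Let $\eta(t)=2\phi(N)(t_2-t)$ for $t\le t_2$ and $\eta(t)=2(t_2-t)$ for $t\ge t_2$. For $t\in[t_1,-1]$ put
\[
W(V,t)=U+\delta(V-\eta)_+^N,\qquad e=\delta N(V-\eta)_+^{N-1}.
\]
By Claim 1 we can fix $\delta>0$, independent of $j$, so that $W-U<U_0/2$ and $e\le1/N$. For large $j$ we then have $\max W(\cdot,t_1)=\ell(t_1)^2$, and the maximum of $W(\cdot,t)$ is never attained at the tip.

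At a maximum point we have $\eps\ge e$ and $W_t=-2\eps Q-e\eta'$. We check that $W_t\le0$. This is clear if $V\le\eta$. If $V=0>\eta$, then $Q\ge1$ and $\eta'=-2$. If $V>\max(0,\eta)$, then $\eps=e$ and $\eps_V\ge(N-1)\eps/(V-\eta)$. So $m\ge N$, and \eqref{curv} gives
\[
\frac br\ge(1-s)\Big(1+\frac{2(N-1)V}{V-\eta}\Big)+sN .
\]
Thus $Q\ge1$, and $Q\ge\phi(N)$ if $\eta\ge0$. In every case $W_t\le0$. It follows that $\ell(-1)^2+\delta|\eta(-1)|^N\le\ell(t_1)^2$, which is false for large $j$. This proves \eqref{flat}.

If $\Lambda_J=\infty$, then \eqref{flat} contradicts Claim 1. So let $\Lambda_J<\infty$. Then $a\le r$ by \eqref{alt}, and $R^2\le2\Lambda_J|t|$ by \eqref{lR}. Fix $t_1<-1$. Since $V_j'\ge-2\Lambda_J$, for large $j$ we have
\[
V_j(t)\ge2\Lambda_J(|t|-1)-1\ge R^2-2\Lambda_J-1\qquad\text{on }[t_1,-1].
\]
Let $M=(2\Lambda_J+2)/U_0$. The minimum of $V+MU$ over $0\le U\le U_0$ lies between $V_j$ and $R^2$, so it is not attained at $U=U_0$. At a minimum point we therefore have $b/r\le m\le M$, and so $V_t\ge-2\phi(M)$. Integrating from $t_1$ to $-1$ gives
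\[
2\Lambda_J(|t_1|-1)-1\le2\Lambda_J+2\phi(M)(|t_1|-1).
\]
Since $\phi(M)<\Lambda_J$, this fails for large $|t_1|$.
\end{proof}

\subsection{The estimate at the waist when $c_J>0$}
In this case no strong maximum principle need hold at the cylinder. We argue instead at an early time, chosen so that $\eps$ is close to a level at which $\chi$ does not vary too fast.

\smallskip
\noindent\textbf{Claim 4}. If $c_J>0$, the sequence $m(0,-1)$ is bounded.

\begin{proof}
Here $J\ge1$ and $f(x,1,\dots,1)\ge c_J$. So $J=n-1$ or $f$ is inverse-concave. By Lemma \ref{mono}(iii), $\kappa:=a/r\ge\eps$. Define $\bar\kappa$ by $q/\bar\kappa=1/\kappa+(q-1)/\eps$. Then
\begin{equation}\label{Pb}
\chi(\eps)\le\chi(\bar\kappa)\le P\le\chi(\kappa).
\end{equation}
The middle inequality is an equality if $q=1$. Otherwise it follows from the concavity and symmetry of $f_*$.

Write $\chi=c_J(1+g)$, so that $g$ is strictly increasing and $g(0+)=0$. Put $\gamma=1/(4q)$. The derivative of $x\mapsto g(e^x)^\gamma$ is integrable on $(-\infty,1]$. By the Hardy--Littlewood maximal inequality there are arbitrarily small $\mu>0$ such that
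\begin{equation}\label{good}
|g(\mu e^x)^\gamma-g(\mu)^\gamma|\le|x|\qquad\text{for all }|x|\le1 .
\end{equation}
We fix such a $\mu$, as small as needed below and independent of $j$, and put $g_*=g(\mu)$. In this proof $C$ depends only on $f$, and $o(\cdot)$ refers to $\mu\to0$, uniformly in $j$.

Let $\mathcal E(t)=\max(\eps U)/\ell^2$. Then $\mathcal E(\tau_j)=1/m_0\to0$. On the other hand $R^2=\int_0^{\ell^2}dU/\eps\ge\ell^2/(2\mathcal E)$, so $\mathcal E(-2)$ has a positive lower bound by Claim 1. Hence for large $j$ there is $t_*<-2$ with $\mathcal E(t_*)=\mu$. Shift time and rescale so that this slice has $t=0$ and $\ell=1$. We shall find $T\in[0,1/4]$ with
\begin{equation}\label{goal}
g(\eps(0,T))\ge2^{-4q-1}g_* .
\end{equation}
By \eqref{size}, $T$ corresponds to an original time at most $t_*/2<-1$. So \eqref{goal} and Lemma \ref{mono}(i) prove the claim.

\smallskip
\emph{Step 1: the maximum point.} Let $\eps U$ attain its maximum $\mu$ at $V=V_2$. A subscript $i$ denotes values at $V=V_i$, $t=0$. If $V_2=0$, take $T=0$. Otherwise $\eps_V=\eps^2/U$ at $V_2$, so $\kappa_2=(1-s_2)\eps_2+3s_2$ by \eqref{UV} and \eqref{curv}. On $[0,V_2]$ we have $\eps\le\mu/U\le\eps_2$. Put
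\[
A=ha=U+\eps V,\qquad \delta=\eps_2V_2 .
\]
Integrating $V_U=-1/\eps$ gives $V_2\ge(1-U_2^2)/(2\mu)$. The function $\Theta=P/A$ increases in $V$ and exceeds $c_J$ at $V=0$. Hence
\begin{equation}\label{A2}
\tfrac12(U_2+U_2^{-1})\le U_2+\delta=A_2\le1+g(\kappa_2).
\end{equation}
As $\kappa_2\le3$, this gives $U_2\ge1/C$ and $\delta\le C$. Then $\eps_2\le C\mu$ and $s_2\le\eps_2\delta/U_2\le C\mu$, so $\kappa_2\le C\mu$. A second use of \eqref{A2} gives $U_2=1-o(1)$ and $\delta=o(1)$. Since $1-U_2\le\delta$, we conclude that
\[
\mu\le\eps_2\le\kappa_2\le\mu(1+C\delta).
\]

\emph{Step 2: a lower bound for $\eps$.} On $[0,V_2]$ we have $U-U_2\le\eps_2(V_2-V)$, and so
\begin{equation}\label{Adiff}
A_2-A\ge(\eps_2-\eps)V\ge0 .
\end{equation}
Since $\Theta$ increases, $P\le P_2$ there. Thus $\bar\kappa\le\kappa_2$ by \eqref{Pb}. In terms of $u=1-\eps/\kappa_2\ge0$ this says $\eps/\kappa\ge1-qu$. Where $u\le1/(2q)$ we have $\kappa\le2\eps<1$, so \eqref{curv} gives
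\[
2V\eps_V\le\kappa-\eps\le2qu\kappa_2 .
\]
This means $(V^qu)_V\ge0$. Put $V_1=\delta^{2\gamma}V_2$. Since $u(V_2)\le C\delta$, continuation from $V_2$ towards $V_1$ yields
\begin{equation}\label{ub}
u\le C\delta(V_2/V)^q\le C\sqrt\delta\qquad\text{on }[V_1,V_2].
\end{equation}

\emph{Step 3: the size of $\delta$.} Let $V_3=V_2/2$. By \eqref{ub}, $\eps\ge\mu(1-C\delta)$ on $[V_3,V_2]$. Hence
\[
\eps_2-\eps_3\ge\mu(U_2^{-1}-U_3^{-1})\ge\mu(U_3-U_2)\ge\mu\delta/4,
\]
and $A_2-A_3\ge\delta^2/16$ by \eqref{Adiff}. The monotonicity of $\Theta$ gives $P_2-P_3\ge c_J(A_2-A_3)$. By \eqref{Pb} and \eqref{good},
\[
\delta^2/16\le g(\kappa_2)-g(\eps_3)\le C\delta\,(g_*^\gamma+\delta)^{1/\gamma-1}.
\]
As $1/\gamma-1\ge3$ and $\delta=o(1)$, we obtain $\delta\le Cg_*^{1-\gamma}$. Therefore
\begin{equation}\label{small}
\sqrt\delta\le\delta^{2\gamma}=o(g_*^\gamma),\qquad \eta:=\delta^{1+2\gamma}=o(g_*).
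\end{equation}

\emph{Step 4: comparison with an ellipsoid.} Let $\mu'=\mu\exp(-g_*^\gamma/2)$. By \eqref{good}, $g(\mu')\ge2^{-4q}g_*$. So $T:=\eta/(c_Jg(\mu'))=o(1)$. By \eqref{ub} and \eqref{small}, $\eps-\mu'\ge\mu g_*^\gamma/4$ on $[V_1,V_2]$ at $t=0$. Consider
\[
W=U+\mu'V-1+2c_Jt,\qquad 0\le V\le\min(V_2,R^2),\quad 0\le t\le T .
\]
At $t=0$ we have $W=\int_0^V(\mu'-\eps)\le\mu'V_1\le\eta$, and $W(V_2,0)\le\eta-g_*^\gamma\delta/16\le-2\eta$. Moreover $W_t=-2(P-c_J)<0$. If the tip belongs to the interval, then $W\le\delta-1+2c_JT$ there. So $W\le-2\eta$ at the right endpoint at all times. At any other maximum point $\eps\ge\mu'$, so $W_t\le-2c_Jg(\mu')$ by \eqref{Pb}. It follows that $W(\cdot,T)\le-\eta$. On the other hand \eqref{lR} and Lemma \ref{mono}(i) give
\[
W(0,T)=-2c_J\int_0^Tg(\eps(0,t))\,dt\ge-2c_JT\,g(\eps(0,T)).
\]
Thus $g(\eps(0,T))\ge g(\mu')/2$, which proves \eqref{goal}.
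\end{proof}

This completes the proof of Proposition \ref{key}.

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
By the discussion after Lemma \ref{round}, there is a sequence satisfying \eqref{seq} with $R(-1)=2\ell(-1)$. By Claim 1 and Lemma \ref{mono}(i), $R/\ell$ is bounded on each interval $[t_1,0)$ independently of $j$. Proposition \ref{key}, Lemma \ref{pinch} and \eqref{size} then make $r$, $a$ and $b$ comparable to $\sqrt{|t|}$ there. By Theorem \ref{reg} a subsequence converges smoothly to a symmetric solution on $(-\infty,0)$.

The limit shrinks to the origin at $t=0$. It satisfies $h_s\ge0$, $\Theta_s\ge0$, \eqref{alt} and $R(-1)=2\ell(-1)$, and $R/\ell$ is nonincreasing in $t$. On each slice $r/\ell$, $a/\ell$ and $b/\ell$ are bounded above and below in terms of $R/\ell$. By Lemma \ref{round} the solution shrinks to a round point. If $R/\ell$ were bounded as $t\to-\infty$, the same lemma would give $R/\ell\to1$, whereas $R/\ell\ge2$ for $t\le-1$. So the solution is a $J$-oval.
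\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In cases (i) and (iii) we have $\Lambda_J=\infty$, and in case (iii) Assumption H is immediate. A convex speed is inverse-concave and satisfies $f\ge\frac1n\sum\lambda_i$. So Assumption H holds in case (ii) as well.

It remains to check $I_J$ for an inverse-concave $f$ with $\Lambda_J<\infty$; note that then $q\ge2$. Extend $f_*$ to the closed cone by monotone limits. For $x\ge1$ put $\lambda=1+\frac1{(q-1)x}$. The vector $(0^{[J]},1/x,1^{[q-1]})$ is a convex combination of permutations of $(0^{[J+1]},\lambda^{[q-1]})$. By concavity $1/\psi(x)\ge\lambda/\Lambda_J$. Hence $\Lambda_J-\psi(x)\ge\Lambda_J/(qx)$, and the integral diverges.
\end{proof}

\section{The backward limits of the ovals}\label{secback}

In this section we prove Proposition \ref{back}. We first show that $m(0,t)$ and $m(1,t)$ tend to infinity as $t\to-\infty$. Since $R/\ell\to\infty$, it suffices to bound $R/\ell$ in terms of either one. We use \eqref{alt} and $F_s\ge0$.

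Suppose that $m(0,t)\le M$. If $r\le b$ everywhere, then $R=b(1)\le b(0)\le M\ell$. Otherwise consider the arc $Y\ge\ell/2$ of the profile. There $b\ge a\ge\ell/2$ and $F\ge1/(M\ell)$, so $r\le C\ell$. The arc thus has length at most $C\ell$. By convexity it reaches $Z=R/2$, so $R\le C\ell$.

Suppose that $m(1,t)\le M$. If $a\le r$ everywhere, then $R/M\le a(1)\le a(0)=\ell$. Otherwise consider the arc $s\ge1/2$. There $a\le b\le\sqrt2R$ and $F\le M/R$, so $r\ge R/C$. Hence $\ell\ge\int_{\pi/4}^{\pi/2}r\sin\theta\,d\theta\ge R/C$.

Now \eqref{lR} gives $\ell^2/2|t|\to c_J$ and $R^2/2|t|\to\Lambda_J$. The enclosed body lies in $\bar B^{J+1}(\ell)\times\bar B^q(R)$ and contains the convex hull of $\bar B^{J+1}(\ell)\times\{0\}$ and $\{0\}\times\bar B^q(R)$. Since $c_J=0$ or $\Lambda_J=\infty$, these two sets have the same limit after rescaling. This proves Proposition \ref{back}.

\section{Speeds without ancient ovals}

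In this section we prove Theorem \ref{non}. Write $f=f_\beta$ and $\Lambda=\Lambda_J$, and note that $q\ge2$.

\subsection{Properties of the speed}
The quotient $\sigma_{J+1}/\sigma_J$ is increasing and concave on $\Gamma^n_+$. So is $(\sum x_i^{-\beta})^{-1/\beta}$ on a positive cone. Hence $f$ is a concave speed. It is comparable to $\min\lambda_i$, so it vanishes on $\partial\Gamma^n_+$ and satisfies Assumption H. We compute
\[
\psi(x)=\big[(x+q-1)^{-\beta}+L^{-\beta}(x^{-\beta}+q-1)\big]^{-1/\beta},\qquad \Lambda=L(q-1)^{-1/\beta}.
\]
Thus $x^\beta(\Lambda-\psi(x))$ has a finite positive limit, and $I_J$ holds exactly when $\beta\le1$. In that case Theorem \ref{main} gives a $J$-oval.

From now on $\beta>1$, so that $\Lambda\ge2^{10}n$. Each monomial of $\sigma_{J+1}$ contains at least one of any $q$ given variables. Hence
\begin{equation}\label{Fup}
F\le\frac{\sigma_{J+1}}{\sigma_J}\le\frac1r+\frac{q-1}b .
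\end{equation}
Regard $Q$ as a function of $m$ and $k=b/r$. For $x\ge1$ we have
\begin{align}
Q_m+Q_k&\ge C^{-1}x^{-\beta-1}&&\text{if }k\le x,\label{Qlow}\\
mQ_m+kQ_k&\le Cx^{-\beta}Q&&\text{if }m,k\ge x.\label{Qup}
\end{align}
For \eqref{Qlow}, apply $\partial f/\partial\lambda_i\ge L^{-\beta}(f/\lambda_i)^{\beta+1}$ to the smallest of the first $J+1$ arguments of $f(m^{[J]},k,1^{[q-1]})$. For \eqref{Qup}, use
\[
\frac{\lambda_i}f\frac{\partial f}{\partial\lambda_i}\le f^\beta\Big[\Big(\frac{\sigma_{J+1}}{\sigma_J}\Big)^{-\beta}+(L\lambda_i)^{-\beta}\Big]
\]
together with $Q<\Lambda$ and $\sigma_{J+1}/\sigma_J\ge x/(J+1)$. This proof of \eqref{Qup} works for all $x>0$.

\subsection{Proof of nonexistence}
Suppose that $\Sigma_t$ is a $J$-oval. We use only the identities of \S\ref{eqs}, which hold for every symmetric solution. All times below are sufficiently negative. We show that the solution is thin at a power rate, and that this forces infinite curvature at the tip.

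\smallskip
\emph{Step 1: $R^2/2|t|\to\Lambda$.} The upper bound follows from \eqref{lR}. Fix $M>1$, and choose $t_2$ so that $(M^2+M)\ell^2\le R^2$ for $t\le t_2$. At a maximum point of $V+MU$ we have $V\ge M^2\ell^2$. If $U=0$ there, then $k=m\ge M$. Otherwise $m=M$ and $m_U\ge0$; then $s\ge1/2$ by \eqref{UV}, and $k\ge M/2$ by \eqref{curv}. In both cases $V_t\le-2\phi(M/2)$. Hence $R^2+M\ell^2\ge2\phi(M/2)(t_2-t)$. Let $t\to-\infty$ and then $M\to\infty$.

\smallskip
\emph{Step 2: $\ell^2\le C_0|t|^{1/2}$.} Fix $t_1$ and put $\ell_1=\ell(t_1)$ and $V_1=\Lambda|t_1|/256$. By Step 1, $R(t_1)^2\ge4V_1$, and $R^2>V_1$ on $[t_1,t_1/256]$. For these times consider $W=Y+\ell_1Z^2/(2V_1)$ on $Z^2\le V_1$. At $t=t_1$ we have $W\ge\ell_1/2$ by convexity. For $Z^2=V_1$ we always have $W>\ell_1/2$. At an interior minimum $Y_Z=-\ell_1Z/V_1$ and $Y_{ZZ}\ge-\ell_1/V_1$. So both $1/r$ and $1/b$ are at most $\ell_1\cos\theta/V_1$ there, and \eqref{Fup} gives $W_t=-F/\cos\theta\ge-q\ell_1/V_1$. Therefore
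\[
\ell(t_1/256)\ge\ell_1\Big(\frac12-\frac{256q}\Lambda\Big)\ge\frac{\ell_1}4 .
\]
Iterating this inequality proves the assertion.

\smallskip
From now on we work in the region $s\ge1/2$. There $Z\ge R-\ell$ by \eqref{hat}, so $V$ is comparable to $|t|$.

\smallskip
\emph{Step 3: $\eps\le|t|^{-\alpha}$ for $s\ge1/2$, where $\alpha=1/(4\beta+4)$.} Fix $t_1$ and put $M=|t_1|^\alpha$ and $U_1=C_0|2t_1|^{1/2}$. For $t\in[2t_1,t_1]$ we compare $m(U,t)$ with
\[
\underline m=Mx_+^2,\qquad x=\frac U{U_1}+3-\frac{2t}{t_1}\le2 .
\]
Initially $\underline m=0$. For $s=1/2$ we have $m=\sqrt{V/U}\ge|t_1|^{1/4}/C>\underline m$. Suppose that $m=\underline m$ at some point for a first time. There $x>0$ and $m_U\ge2Mx/U_1$, with equality unless $U=0$. It follows that
\[
Um_{UU}\ge0,\qquad m\le U_1m_U,\qquad m+2Um_U\le12M,\qquad k\le12M,
\]
and also
\begin{equation}\label{mt}
m_t\le\underline m_t\le C|t_1|^{-1/2}m_U .
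\end{equation}
By \eqref{curv} and $s_U=-1/(ar)=-smk/V$,
\begin{align*}
k_U&=s(3m_U+2Um_{UU})-\frac{smk}V(m+2Um_U-1)\\
&\ge\big(\tfrac32-CM^2|t_1|^{-1/2}\big)m_U\ge m_U .
\end{align*}
Since $m=-V_U$, \eqref{evol} and \eqref{Qlow} give
\[
m_t=2(Q_mm_U+Q_kk_U)\ge C^{-1}M^{-\beta-1}m_U=C^{-1}|t_1|^{-1/4}m_U .
\]
This contradicts \eqref{mt}. Hence $m>\underline m\ge M$ at time $t_1$.

\smallskip
\emph{Step 4: the tip is singular.} We use the coordinate $\zeta=\xi^2=(1-s)/s\in[0,1]$. From \eqref{hat} and $Y=\eps\xi Z$ we get
\[
(\log\hat h)_\zeta=\frac\eps{2(1+\eps\zeta)},\qquad hb=\frac{\hat h^2}{1+\eps\zeta},\qquad \frac1k=\frac{(1+\zeta)(\eps+2\zeta\eps_\zeta)}{1+\eps\zeta}.
\]
Since $(\log\hat h)_t=-\Theta$ and $\Theta=Q/(hb)$, it follows that
\begin{equation}\label{epst}
\frac{\eps_t}{2(1+\eps\zeta)^2\Theta}=\frac{kQ_k}Q\Big(\log\frac1k\Big)_\zeta+\frac{mQ_m}Q\,\frac{\eps_\zeta}\eps-\frac{\zeta\eps_\zeta}{1+\eps\zeta}.
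\end{equation}
Here $\Theta\le\Lambda/V\le C/|t|$. Also $\eps+\zeta\eps_\zeta>0$, so
\[
\Big(\log\frac1k\Big)_\zeta\le1+\frac{3\eps_\zeta+2\zeta\eps_{\zeta\zeta}}{\eps+2\zeta\eps_\zeta}.
\]

Fix an integer $N\ge1+1/(\beta-1)$. Suppose that $e+\eta\zeta^N$, where $0<e\le\eta\le1/2$, touches $\eps(\cdot,t)$ from above at some $\zeta\in[0,1)$. At that point $1/k\le C\eps$. By \eqref{Qup} the right side of \eqref{epst} is at most
\[
C\eps^{\beta-1}\eta\zeta^{N-1}+C\eps^\beta-\eta\zeta^N ,
\]
with $C$ independent of $e$ and $\eta$. This includes the case $\zeta=0$, where $\eps_\zeta\le0$. Now $\eps=e+\eta\zeta^N$ and $(\eta\zeta^N)^{\beta-1}\le\eta^{\beta-1}\zeta$. So we can fix $\eta$ small enough that the last expression is at most
\[
Ce^{\beta-1}\eta\zeta^{N-1}-\tfrac12\eta\zeta^N+Ce^\beta .
\]
The first two terms have a positive sum only if $\zeta\le2Ce^{\beta-1}$, and then $\zeta^{N-1}\le C'e$. Therefore $\eps_t<C_1e^\beta/|t|$ at the touching point, for a constant $C_1$.

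Fix $t_2$ so that Step 3 applies and $|t|^{-\alpha}<\eta$ for all $t\le t_2$. For $t_1<t_2$ let $e(t)$ solve $e'=C_1e^\beta/|t|$ with $e(t_1)=2|t_1|^{-\alpha}$. Then
\[
e(t_2)^{1-\beta}=2^{1-\beta}|t_1|^{\alpha(\beta-1)}-C_1(\beta-1)\log(t_1/t_2)\longrightarrow\infty\qquad\text{as }t_1\to-\infty .
\]
In particular, for $|t_1|$ large, $e$ exists and is at most $\eta$ on $[t_1,t_2]$. By Step 3 we have $\eps<e(t)+\eta\zeta^N$ at $t=t_1$ and at $\zeta=1$. The estimate above excludes a first touching point. Hence $\eps\le e(t_2)$ at the tip at time $t_2$. Letting $t_1\to-\infty$ gives $\eps=0$ there. This is impossible, since $\eps=r/R>0$ at the tip of a smooth strictly convex hypersurface. Theorem \ref{non} is proved.

\end{document}
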